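\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Clem}[thm]{Closing Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Closed symmetric differentials and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric differential is closed if near a general point it is a product of
closed $1$-forms. Bogomolov and de Oliveira introduced this class in order to
extend to higher degrees the relation between holomorphic $1$-forms and the
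fundamental group. It is shown that in general there is no such relation. In
every dimension $\geq 2$, closed symmetric differentials exist on simply
connected projective manifolds with Picard group $\Z$, and they exist on
surfaces deformation equivalent to smooth surfaces in $\PP^3$. In all degrees
and dimensions, the foliations of a closed symmetric differential are
transversely affine. On a manifold with a transversely affine symmetric
differential vanishing along an ample divisor, this is the only condition they
satisfy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
A holomorphic $1$-form on a complex projective manifold $X$ is closed, and the
existence of a nonzero one can be read off from $\pi_1(X)$. For symmetric
differentials, that is, sections of $S^m\Omega^1_X$, a part of this
correspondence survives. By Brunebarbe, Klingler and Totaro~\cite{BKT13}, a
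linear representation of $\pi_1(X)$ with infinite image forces the existence of
a nonzero symmetric differential. The converse is false, since many complete
intersections carry symmetric differentials, see e.g.~\cite{Bro16}.

\noindent
To recover a converse, Bogomolov and de Oliveira~\cite{BdO11,BdO13} singled out
the \textbf{closed} symmetric differentials. These are the differentials which,
near a general point, are products of closed holomorphic $1$-forms. If such a
decomposition exists near every point, the differential is said to be of the
\textbf{first kind}. They proved in~\cite{BdO13} that a closed differential of
degree $2$ and of the first kind comes from a map to a cyclic or dihedral
quotient of an abelian variety. Moreover, either $\pi_1(X)$, or
$\pi_1(X\setminus E)$ for a divisor $E$ with negativity properties, has a
subgroup of finite index with infinite abelianization. The local structure of
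the remaining closed differentials of degree $2$ on surfaces is described
in~\cite{BdO16}.

\noindent
Any general statement of this type has to allow a divisor $E$. Indeed,
Campana~\cite{Cam05} constructed simply connected surfaces with a fibration of
general type onto $\PP^1$, and the differentials pulled back from the orbifold
base are closed. The program of Bogomolov and de Oliveira thus leads to the
following questions on closed symmetric differentials of arbitrary degree.
\begin{itemize}
\item[(i)] If $X$ carries a nonzero one, is $\pi_1(X\setminus E)$ infinite for
some effective divisor $E$, possibly zero, which is not big?
\item[(ii)] Is their existence determined by the topology of $X$, or at least
by its deformation type?
\item[(iii)] Which foliations occur as their factors?
\end{itemize}
The purpose of this paper is to answer the first two questions, and to answer
the third in the presence of some positivity.

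\noindent
A surface example shows what happens. Let $A$ be a polynomial of degree $14$
with simple roots. View $\PP^2$ as the space of unordered pairs $\{s_1,s_2\}$
in $\PP^1$, and put $\delta=(s_1-s_2)^2$. Each root of $A$ defines a line
tangent to the conic $\delta=0$, and extracting square roots of the equations
of these lines gives a smooth intersection $X$ of $11$ quadrics in $\PP^{13}$.
On $X$ the differential
\[ \frac{ds_1}{\sqrt{A(s_1)}}\cdot\frac{ds_2}{\sqrt{A(s_2)}} \]
is closed, but has a pole along $\delta=0$. Its product with $\delta$ is
holomorphic. This product is the differential used by Vojta~\cite{Voj00} in
his work on B\"uchi's problem. The factor $\delta$ cannot be distributed among
the two $1$-forms without destroying their closedness. It can, however, be
absorbed by a third $1$-form. The cubic differential
\[ \delta\,d\delta\cdot\frac{ds_1}{\sqrt{A(s_1)}}\cdot
   \frac{ds_2}{\sqrt{A(s_2)}} \]
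is closed, and it is still holomorphic on $X$.

\noindent
The same construction in higher dimension gives a negative answer to (i).

\begin{thm}\label{CI-thm}
For every $n\geq 2$ there is a smooth complete intersection of quadrics $X$ of
dimension $n$, with $\pi_1(X)=1$ and $\Pic(X)=\Z$, which carries a nonzero
closed holomorphic symmetric differential. Its degree is $n+1$ for $n\geq 3$
and $4$ for $n=2$.
\end{thm}

\noindent
On these manifolds every nonzero effective divisor is ample, so the only
admissible divisor in (i) is $E=0$. The answer to (ii) is negative as well.

\begin{thm}\label{Def-thm}
For every $d\geq 9$ there is a smooth projective surface which carries a
nonzero closed holomorphic symmetric differential of degree $3$ and is
deformation equivalent, hence diffeomorphic, to a smooth surface of degree $d$
in $\PP^3$.
\end{thm}

\noindent
By Sakai~\cite{Sak79}, a smooth surface in $\PP^3$ has no nonzero symmetric
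differential of positive degree. For differentials which are not required to be
closed, such jumps were studied in~\cite{BdO06} and~\cite{RR14}.

\noindent
These examples are explained by the answer to (iii). Call a rational symmetric
differential \textbf{transversely affine} if, over a finite extension of
$\C(X)$, it is a product of $1$-forms $\omega$ each satisfying
$d\omega=\omega\wedge\eta$ for a closed $1$-form $\eta$ defined over that
extension. This is the condition which appears in Singer's
theorem~\cite{Sin92} on Liouvillian first integrals.

\begin{thm}\label{Struct-thm}
Let $X$ be a complex projective manifold.
\begin{itemize}
\item[(a)] Every nonzero closed symmetric differential on $X$ is transversely
affine.
\item[(b)] Suppose that $X$ carries a nonzero transversely affine holomorphic
symmetric differential vanishing along an effective ample divisor $H$. Then
every nonzero transversely affine rational symmetric differential divides, over
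$\C(X)$, a nonzero closed holomorphic symmetric differential vanishing along
$H$.
\end{itemize}
\end{thm}

\noindent
In particular, $X$ has a closed symmetric differential vanishing along an ample
divisor iff it has a transversely affine one with this property. Part (a)
cannot be improved to the existence of algebraic closed factors, see
section~\ref{Transc-ssec}. The proof of (a) uses Abel's elimination method from
web geometry, for which see~\cite{PP15}. The passage from the resulting
differential equation to a transverse structure is in the spirit of Lie's
classification of pseudogroups in one variable, compare~\cite{Cas06}. Part (b)
rests on a Closing Lemma, which is the general form of the multiplication by
$d\delta$ above.

\noindent
The results say nothing about questions (i) and (ii) in degree $2$. Also, the
differentials of Theorem~\ref{CI-thm} are not of the first kind, and
section~\ref{First-ssec} shows that this is unavoidable.

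\section{Transversely affine symmetric differentials}

\subsection{Definitions}

\noindent
Let $X$ be a connected complex projective manifold of dimension $n$, with
function field $K$. For a finite extension $K'$ of $K$ write
$\Omega_{K'}=K'\otimes_K\Omega_K$ for the space of differentials of $K'$ over
$\C$. A rational symmetric differential of degree $m\geq 1$ is an element of
$S^m\Omega_K$. Products of $1$-forms written without $\wedge$ are symmetric
products.

\begin{Def}
A rational symmetric differential $w\neq 0$ is \textbf{closed} if on some
nonempty open subset of $X$, in the classical topology, it is a product of
closed holomorphic $1$-forms.
\end{Def}

\noindent
All closed differentials constructed below have such a decomposition near
every point of a nonempty Zariski open set. So the results do not depend on how
the words ``near a general point'' are read.

\begin{Def}
A nonzero form $\omega\in\Omega_{K'}$ is \textbf{transversely affine} over $K'$
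if the complex affine space
\[ \mathcal{A}(\omega)=\{\eta\in\Omega_{K'} :\ d\eta=0,\
   d\omega=\omega\wedge\eta\} \]
is not empty. A rational symmetric differential is transversely affine if, over
some finite extension $K'$ of $K$, it is a product of transversely affine
$1$-forms.
\end{Def}

\noindent
One has $\mathcal{A}(f\omega)=\mathcal{A}(\omega)-df/f$, so the condition
depends only on the line $K'\omega$. If $g$ is a nonzero local holomorphic
function, then
\begin{equation}\label{intfac-eq}
 d(g\omega)=0\quad\Longleftrightarrow\quad d\omega=\omega\wedge\frac{dg}{g}.
\end{equation}

\subsection{The foliations of a closed differential}\label{Fol-ssec}

\noindent
This section proves Theorem~\ref{Struct-thm}(a). For $n=1$ there is nothing to
show, so let $n\geq 2$. Let $w=\mu_1\cdots\mu_m$ on a ball $B\subset X$, with
closed holomorphic forms $\mu_l$. The ball will be replaced by smaller ones
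without further mention.

\noindent
Choose $x_1,\dots,x_{n-1},y\in K$ which are coordinates on $B$. Write
$\partial_1,\dots,\partial_{n-1},\partial_y$ for the partial derivatives and
$f'=\partial_yf$. Suppose that there are $k$ classes of $\mu_l$ up to
multiplication by meromorphic functions. Pick a point at which representatives
of these classes are nonzero and pairwise not proportional. After a general
linear change of coordinates, their restrictions at this point to the plane
spanned by $\partial_1$ and $\partial_y$ are pairwise not proportional and do
not vanish on $\partial_y$. Hence
\[ w=R\,\omega_1^{m_1}\cdots\omega_k^{m_k},\qquad
   \omega_i=dy-\sum_{j=1}^{n-1}p_{ij}\,dx_j , \]
where $R\in K^*$ is the coefficient of $dy^m$ and the functions
$p_{11},\dots,p_{k1}$ are pairwise distinct.

\noindent
The $p_{ij}$ are the roots of the polynomials
$w(\partial_j+T\partial_y)\in K[T]$. Thus $K'=K(p_{ij})$ is a finite Galois
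extension of $K$, contained in the field of meromorphic functions on $B$. It is
stable under the partial derivatives.

\noindent
Write each $\mu_l$ as a function times one of the $\omega_i$, and let $g_i$ be
an $m_i$-th root of the product of the $m_i$ functions belonging to $\omega_i$.
Averaging the equations~\eqref{intfac-eq} for these functions gives
\begin{equation}\label{prod-eq}
 d(g_i\omega_i)=0,\qquad g_1^{m_1}\cdots g_k^{m_k}=R .
\end{equation}
Put $u_i=g_i'/g_i$. Let $U_{i,r}$ be the $K'$-vector space spanned by
$1,u_i,u_i',\dots,u_i^{(r)}$, with $U_{i,-1}=K'$. Finally, let
\[ \xi_{ij}=\partial_j+p_{ij}\partial_y ,\qquad 1\leq j\leq n-1. \]
These vector fields span the kernel of $\omega_i$.

\begin{lem}\label{xi-lem}
Fix $i$ and $j$ and omit them from the notation. Then
\begin{equation}\label{xiu-eq}
 \xi g=-p'g,\qquad \xi u=-p'u-p'' ,
\end{equation}
and for $r\geq 1$
\begin{equation}\label{xiur-eq}
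 \xi u^{(r)}\equiv-(r+1)\,p'u^{(r)}-\binom{r+1}{2}p''u^{(r-1)}
 \pmod{U_{r-2}} .
\end{equation}
In particular, $\xi$ maps each $U_r$ into itself.
\end{lem}

\begin{proof}
The coefficient of $dx_j\wedge dy$ in $d(g\omega)$ is
$\partial_jg+(pg)'=\xi g+p'g$. This gives the first equation. For every
function $f$,
\[ \xi(f')=(\xi f)'-p'f' . \]
Taking $f=\log g$ gives the second equation. Taking $f=u$ gives
$\xi u'=-2p'u'-p''u-p'''$, which is~\eqref{xiur-eq} for $r=1$. If
\eqref{xiur-eq} holds for $r$, then $f=u^{(r)}$ gives
\[ \xi u^{(r+1)}\equiv-(r+2)\,p'u^{(r+1)}
   -\left[(r+1)+\binom{r+1}{2}\right]p''u^{(r)}\pmod{U_{r-1}} , \]
and the bracket equals $\binom{r+2}{2}$.
\end{proof}

\noindent
The next lemma is Abel's elimination, applied to the logarithm of the second
equation in~\eqref{prod-eq}.

\begin{lem}\label{Abel-lem}
For each $i$, the functions $u_i,u_i',u_i'',\dots$ span a finite dimensional
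vector space over $K'$.
\end{lem}

\begin{proof}
Since $\partial_1=\xi_{i1}-p_{i1}\partial_y$, Lemma~\ref{xi-lem} shows that
$\partial_1U_{i,r}\subset U_{i,r+1}$ and
\[ \partial_1u_i^{(r)}\equiv-p_{i1}\,u_i^{(r+1)}\pmod{U_{i,r}} . \]
Therefore, for $0\leq a\leq k-1$,
\[ \partial_1^a\partial_y^{k-1-a}u_i\equiv(-p_{i1})^a\,u_i^{(k-1)}
   \pmod{U_{i,k-2}} . \]
By~\eqref{prod-eq} the sum $\sum m_iu_i=R'/R$ lies in $K$, and so do its
derivatives. With $U=U_{1,k-2}+\dots+U_{k,k-2}$ one gets
\[ \sum_{i=1}^k(-p_{i1})^a\,m_iu_i^{(k-1)}\in U,\qquad 0\leq a\leq k-1 . \]
The Vandermonde matrix of the $-p_{i1}$ is invertible over $K'$. Hence
$u_i^{(k-1)}\in U$ for all $i$. So the finite dimensional space $U$ contains
the $u_i$ and is stable under $\partial_y$.
\end{proof}

\begin{prop}\label{TA-prop}
Each $\omega_i$ is transversely affine over $K'$.
\end{prop}

\begin{proof}
Fix $i$ and omit it from the notation.

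\smallskip

\noindent
\textit{Claim.} There is an element $u_*\in K'$ with
$\xi_ju_*=-p_j'u_*-p_j''$ for all $j$.

\smallskip

\noindent
By Lemma~\ref{Abel-lem} there is a smallest $e\geq 0$ with
$u^{(e)}\in U_{e-1}$. If $e=0$, take $u_*=u$. Otherwise
$1,u,\dots,u^{(e-1)}$ are linearly independent over $K'$, and
\[ u^{(e)}+b\,u^{(e-1)}\in U_{e-2} \]
for some $b\in K'$. Apply the operator $\xi_j+(e+1)p_j'$, which preserves
$U_{e-2}$. By Lemma~\ref{xi-lem} the terms with $u^{(e)}$ cancel, and there
remains
\[ \left(\xi_jb+p_j'b-\binom{e+1}{2}p_j''\right)u^{(e-1)}\in U_{e-2} . \]
The coefficient must vanish. Hence $u_*=-b/\binom{e+1}{2}$ proves the claim.

\noindent
Now set
\[ \eta=u_*\,\omega-\sum_jp_j'\,dx_j\in\Omega_{K'} . \]
For every function $f$ one has $df=f'\omega+\sum_j(\xi_jf)\,dx_j$. Together
with~\eqref{xiu-eq} this gives
\[ \eta=\frac{dg}{g}-(u-u_*)\,\omega . \]
Thus $d\omega=\omega\wedge\eta$ by~\eqref{intfac-eq}. By~\eqref{xiu-eq} and the
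claim, the function $\varphi=(u-u_*)/g$ is annihilated by all $\xi_j$, so
$d\varphi\wedge\omega=0$. Since $g\omega$ is closed, the form
$(u-u_*)\omega=\varphi\,g\omega$ is closed. Hence $d\eta=0$.
\end{proof}

\noindent
This proves Theorem~\ref{Struct-thm}(a).

\subsection{The Closing Lemma}

\noindent
A transversely affine differential fails to be closed only by a multivalued
function whose logarithmic derivative is rational.

\begin{lem}\label{eta-lem}
Let $v$ be a nonzero transversely affine rational symmetric differential of
degree $m$. There are a closed form $\eta_v\in\Omega_K$ and a nonempty Zariski
open set $V\subset X$ such that near each point of $V$
\[ v=e^h\,\mu_1\cdots\mu_m,\qquad dh=\eta_v , \]
with closed holomorphic $1$-forms $\mu_l$.
\end{lem}

\begin{proof}
Choose a finite Galois extension $K'$ of $K$, with group $G$, over which $v$ is
a product of transversely affine forms. Choose a transcendence basis
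$x_1,\dots,x_{n-1},y$ of $K$ such that each factor has a nonzero coefficient of
$dy$, and normalize these coefficients to $1$. Then
$v=R\,\omega_1\cdots\omega_m$ with $R\in K^*$. By unique factorization, $G$
permutes the $\omega_l$, counted with multiplicities.

\noindent
For each of the distinct factors $\omega$ pick
$\eta^0(\omega)\in\mathcal{A}(\omega)$, and put
\[ \eta(\omega)=\frac{1}{|G|}\sum_{\sigma\in G}
   \sigma^{-1}\bigl(\eta^0(\sigma\omega)\bigr). \]
Then $\eta(\omega)\in\mathcal{A}(\omega)$ and
$\eta(\sigma\omega)=\sigma(\eta(\omega))$. Hence the closed form
\[ \eta_v=\frac{dR}{R}-\sum_{l=1}^m\eta(\omega_l) \]
is $G$-invariant and belongs to $\Omega_K$.

\noindent
Let $V$ be a nonempty Zariski open set over which $K'$ is unramified, $R$ is
invertible, and the forms $\omega_l$ and $\eta(\omega_l)$ are holomorphic. Near
a point of $V$ choose a sheet of the covering and write
$\eta(\omega_l)=dg_l/g_l$ with $g_l$ invertible. The forms $\mu_l=g_l\omega_l$
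are closed by~\eqref{intfac-eq}, and $e^h=R/(g_1\cdots g_m)$ has the required
properties.
\end{proof}

\begin{Clem}\label{Closing-lem}
Let $v$, $\eta_v$ and $V$ satisfy the conclusion of Lemma~\ref{eta-lem}. Let
$S\in K$ be such that $dS+S\eta_v\neq 0$. Then
\[ v\cdot(dS+S\eta_v) \]
is a closed symmetric differential.
\end{Clem}

\begin{proof}
Near each point of $V$ at which $S$ is holomorphic, this differential equals
$\mu_1\cdots\mu_m\cdot d(Se^h)$.
\end{proof}

\noindent
\textit{Proof of Theorem~\ref{Struct-thm}(b).}
Let $w_0$ be the given holomorphic differential vanishing along $H$, and let
$v$ be a nonzero transversely affine rational differential. The variety
$X^\circ=X\setminus H$ is affine. After multiplying $v$ by a nonzero regular
function on $X^\circ$ one may assume that $v$ is holomorphic on $X^\circ$.
Choose a nonconstant regular function $S$ on $X^\circ$ such that $S\eta_{w_0}$
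and $S\eta_v$ are holomorphic on $X^\circ$. One may also assume that
$dS+S\eta_v\neq 0$. Indeed, if this form vanishes, replace $S$ by $S^2$, for
which it becomes $S\,dS$.

\noindent
For $N\geq 1$, the conclusion of Lemma~\ref{eta-lem} holds for $w_0^Nv$ with
the form $N\eta_{w_0}+\eta_v$. Put
\[ \theta_N=dS+S\eta_v+NS\eta_{w_0},\qquad w=w_0^N\cdot v\cdot\theta_N . \]
The form $\theta_N$ vanishes identically for at most one value of $N$. For all
other values $w$ is closed, by the Closing Lemma. The differential $v\theta_N$
is holomorphic on $X^\circ$, and its pole orders along the components of $H$
are bounded independently of $N$. On the other hand $w_0^N$ vanishes to order
at least $N$ along each of them. So for large $N$ the differential $w$ is
holomorphic on $X$ and vanishes along $H$. \hfill $\Box$

\begin{cor}\label{Fol-cor}
Let $X$ be as in Theorem~\ref{Struct-thm}(b). A nonzero rational $1$-form
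$\omega$ on $X$ divides a nonzero closed holomorphic symmetric differential iff
it is transversely affine over $K$.
\end{cor}

\begin{proof}
One implication is part (b). For the other, part (a) gives an element of
$\mathcal{A}(\omega)$ over a finite Galois extension of $K$. Its average over
the Galois group is an element of $\mathcal{A}(\omega)$ defined over $K$.
\end{proof}

\section{Complete intersections}

\subsection{The resultant differential}\label{Res-ssec}

\noindent
Let $n\geq 2$, and identify $\PP^n$ with the projective space of polynomials
\[ p(t)=c\,t^n+c_1t^{n-1}+\dots+c_n . \]
On the chart $c\neq 0$ write $p=c\prod_j(t-s_j)$ and
\[ \delta=\prod_{j<l}(s_j-s_l)^2=\frac{D}{c^{2n-2}} , \]
where the discriminant $D$ is a form of degree $2n-2$ in the coefficients.
Where $c\,D\neq 0$, the roots $s_1,\dots,s_n$ are local coordinates. Put
\begin{equation}\label{theta-eq}
 \theta=c\,dD-(2n-2)\,D\,dc=c^{2n-1}d\delta\ \in\
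 H^0\bigl(\PP^n,\Omega^1_{\PP^n}(2n-1)\bigr).
\end{equation}

\noindent
Let $\Res(p,q)$ be the resultant of two polynomials of formal degree $n$. It is
homogeneous of degree $n$ in each argument, and
$\Res(p,q+\lambda p)=\Res(p,q)$. Let $dp$ be the polynomial with coefficients
$dc,dc_1,\dots,dc_n$. For a local invertible function $f$ one then has
$\Res(fp,d(fp))=f^{2n}\Res(p,dp)$. Hence
\[ \rho=\Res(p,dp)\in H^0\bigl(\PP^n,(S^n\Omega^1_{\PP^n})(2n)\bigr). \]
For $n=2$ this is the equation of the web of tangent lines to a conic, as
in~\cite{Voj00}. The divisibility in the following lemma is also the usual
source of symmetric differentials on varieties of Fermat type,
compare~\cite{Bro16}.

\begin{lem}\label{Res-lem}
\begin{itemize}
\item[(i)] Where $c\,D\neq 0$, one has
$\rho=\pm\,c^{2n}\,\delta\,ds_1\cdots ds_n$.
\item[(ii)] Let $\pi$ be a holomorphic map from a complex manifold to $\PP^n$,
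and let $a\in\C$. Suppose that, in a local trivialization of $\pi^*\cO(1)$, the
pullback of the linear form $p(a)$ is divisible by $z^e$, where $z$ is
holomorphic and $e\geq 1$. Then $\pi^*\rho$ is divisible by $z^{e-1}$.
\end{itemize}
\end{lem}

\begin{proof}
For the monic polynomial $q=p/c$ one has
\[ \rho=c^{2n}\Res(q,dq)=c^{2n}\prod_j(dq)(s_j),\qquad
   (dq)(s_j)=-\prod_{l\neq j}(s_j-s_l)\,ds_j . \]
This gives (i). The polynomial $\Res(p,q)$ vanishes on the linear subspace
$p(a)=q(a)=0$, so it lies in the ideal generated by these two linear forms.
Locally, $\pi^*\rho$ is therefore a combination of $\pi^*p(a)$ and
$d(\pi^*p(a))$ whose coefficients are holomorphic symmetric differentials. Both
generators are divisible by $z^{e-1}$.
\end{proof}

\subsection{Intersections of quadrics}\label{Quad-ssec}

\noindent
Put $r=8n-2$, choose distinct complex numbers $a_1,\dots,a_r$, and let
$A(t)=\prod_i(t-a_i)$. Define $X_n\subset\PP^{r-1}$ by the $r-n-1$ equations
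\begin{equation}\label{quad-eq}
 \sum_{i=1}^r\frac{a_i^k}{A'(a_i)}\,z_i^2=0,\qquad 0\leq k\leq r-n-2 .
\end{equation}
Viewed as linear equations in the $z_i^2$ they are independent. By the residue
theorem they are satisfied by $(p(a_1),\dots,p(a_r))$ whenever $\deg p\leq n$.
Counting dimensions, one sees that~\eqref{quad-eq} holds iff
\[ z_i^2=p(a_i),\qquad 1\leq i\leq r, \]
for a polynomial $p$ of degree $\leq n$, which is then unique. This defines a
finite surjective morphism
\[ \pi:X_n\longrightarrow\PP^n,\qquad \pi^*\cO(1)=\cO_{X_n}(2). \]

\noindent
At a point of $X_n$ at most $n$ of the $z_i$ vanish, since $p\neq 0$. The other
columns of the Jacobian matrix of~\eqref{quad-eq} are nonzero multiples of
distinct Vandermonde columns, so this matrix has rank $r-n-1$. Hence $X_n$ is a
smooth complete intersection of dimension $n$. By the Lefschetz theorems it is
connected and simply connected, and $\Pic(X_n)=\Z\cdot\cO(1)$ if $n\geq 3$.

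\begin{prop}\label{Quad-prop}
There are nonzero holomorphic symmetric differentials $w_0$ and $w$ on $X_n$,
of degrees $n$ and $n+1$, which near each point with
$c\,D\,z_1\cdots z_r\neq 0$ have the form
\[ w_0=\pm\,\delta\prod_{j=1}^n\frac{ds_j}{\sqrt{A(s_j)}},\qquad
   w=\pm\,\delta\,d\delta\cdot\prod_{j=1}^n\frac{ds_j}{\sqrt{A(s_j)}} . \]
The differential $w$ is closed. The differential $w_0$ is transversely affine
and vanishes along the ample divisor $c=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{Res-lem}(ii), $\pi^*\rho$ is divisible by each $z_i$. Since $\pi$
is finite, no two of the divisors $z_i=0$ have a common component. Hence
\[ \rho_0=\frac{\pi^*\rho}{z_1\cdots z_r}\in
   H^0\bigl(X_n,(S^n\Omega^1_{X_n})(-4n+2)\bigr). \]
Both $c^{2n-1}$ and $\pi^*\theta$ take values in $\cO_{X_n}(4n-2)$. So
\[ w_0=c^{2n-1}\rho_0,\qquad w=\pi^*\theta\cdot\rho_0 \]
are holomorphic symmetric differentials without twist. As $r$ is even,
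\[ (z_1\cdots z_r)^2=\prod_ip(a_i)=c^{\,8n-2}\prod_jA(s_j). \]
The two formulas now follow from Lemma~\ref{Res-lem}(i) and~\eqref{theta-eq}.
In the formula for $w$ all $n+1$ factors are closed and nonzero. The factors of
$w_0$ are proportional to the exact forms $ds_j$, which are defined over a
finite extension of $\C(X_n)$.
\end{proof}

\noindent
This proves Theorem~\ref{CI-thm} for $n\geq 3$. The case of surfaces is treated
in section~\ref{PicOne-ssec}.

\subsection{Transcendental factors}\label{Transc-ssec}

\noindent
The closed factors of $w$ in Proposition~\ref{Quad-prop} are algebraic. This is
not a general feature, even on the same manifolds.

\begin{prop}
On each $X_n$ there is a nonzero closed holomorphic symmetric differential
which is not a product of closed $1$-forms over any finite extension of
$\C(X_n)$.
\end{prop}

\begin{proof}
Choose a transcendence basis $x=x_1,x_2,\dots,x_{n-1},y$ of $\C(X_n)$, and let
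\[ \omega=dy-\Bigl(y+\frac1x\Bigr)dx . \]
Then $d\omega=\omega\wedge(-dx)$. By Proposition~\ref{Quad-prop} and
Corollary~\ref{Fol-cor}, $\omega$ divides a nonzero closed holomorphic
symmetric differential. By unique factorization it suffices to show that
$g\omega$ is not closed for any algebraic function $g\neq 0$.

\noindent
Suppose it is. As in~\eqref{xiu-eq}, $\xi g=-g$ for
$\xi=\partial_x+(y+1/x)\partial_y$. Let $F=\C(x_1,\dots,x_{n-1})$. The norm
$Q\in F(y)^*$ of $g$ satisfies $\xi Q=-eQ$ for an integer $e\geq 1$.

\noindent
Let $\phi\in\overline{F}$ be a zero or a pole of $Q$ as a function of $y$. Since
$\xi Q/Q$ has no pole at $y=\phi$, the function $\xi(y-\phi)$ vanishes there.
This means
\[ \partial_x\phi=\phi+\frac1x . \]
The average of the conjugates of $\phi$ is a solution of this equation in $F$.
There is no such solution, as one sees by comparing the pole orders of the two
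sides at $x=0$. Therefore $Q\in F$ and $\partial_xQ/Q=-e$. This is impossible,
because $\partial_xQ/Q$ vanishes at $x=\infty$.
\end{proof}

\subsection{Differentials of the first kind}\label{First-ssec}

\noindent
The following observation shows that no differential on the manifolds of
Theorem~\ref{CI-thm} is of the first kind. It does not use closedness.

\begin{prop}
Let $X$ be a simply connected projective manifold of dimension $\geq 2$ with
$\Pic(X)=\Z$. Then no nonzero symmetric differential $w$ on $X$ is a product of
holomorphic $1$-forms near every point.
\end{prop}

\begin{proof}
Suppose that $w$ is such a differential. As in section~\ref{Fol-ssec}, the
coefficients $p_{ij}$ of its normalized linear factors are algebraic functions.
They are unramified on the complement $V$ of some divisor. By assumption all
their branches are single valued and meromorphic near each point of $X$. So
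small loops around the components of $X\setminus V$ act trivially on them.
These loops normally generate $\pi_1(V)$, because $\pi_1(X)=1$. Hence the
$p_{ij}$ are rational.

\noindent
Consequently $w=s\,\omega_1\cdots\omega_m$ with sections
$\omega_l\in H^0(X,\Omega^1_X\otimes L_l)$ having no zeros in codimension $1$.
Their product has no zeros in codimension $1$ either, so $s$ is a nonzero
holomorphic section of $(L_1\otimes\dots\otimes L_m)^{-1}$. Thus some
$L_l^{-1}$ is trivial or ample. In the first case $\omega_l=0$ because
$b_1(X)=0$. In the second case $\omega_l=0$ by the Akizuki--Nakano vanishing
theorem. This is a contradiction.
\end{proof}

\section{Surface examples}

\subsection{A surface with Picard group $\Z$}\label{PicOne-ssec}

\noindent
The threefold $X_3$ is an intersection of $18$ quadrics in $\PP^{21}$, with
canonical bundle $\cO(14)$. The Noether--Lefschetz theorem will be used in the
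following form~\cite{RS09}: if $Z\subset\PP^N$ is a smooth complex projective
threefold and $K_Z(1)$ is globally generated, then $\Pic(Z)\to\Pic(Y)$ is an
isomorphism for a very general hyperplane section $Y$. So a very general
hyperplane section $Y$ of $X_3$ is a smooth, simply connected intersection of
$18$ quadrics in $\PP^{20}$ with $\Pic(Y)=\Z$.

\noindent
Choose a point of $X_3$ near which the formula of Proposition~\ref{Quad-prop}
for $w$ holds, and at which none of its four factors vanishes. A general
hyperplane through this point is transverse to $X_3$ there, and none of the
four factors vanishes on the tangent plane of the section. For all nearby
hyperplanes the same is true at some nearby point. These hyperplanes form a
classically open set, which is not contained in a countable union of proper
subvarieties. Hence $Y$ can be chosen among them. The restriction of $w$ to $Y$
is then nonzero. It is closed, because restrictions of closed $1$-forms are
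closed. This completes the proof of Theorem~\ref{CI-thm}.

\subsection{Degenerations of surfaces in $\PP^3$}

\noindent
Keep the notation of section~\ref{Res-ssec} with $n=2$. Let $d\geq 9$, choose
distinct numbers $a_1,\dots,a_d$, and put $A(t)=\prod_i(t-a_i)$. In $\PP^3$,
with coordinates $(c:c_1:c_2:z)$, consider the surface
\[ \Sigma=\bigl\{z^d=p(a_1)\cdots p(a_d)\bigr\}. \]
It is a cyclic cover of $\PP^2$ branched along $d$ lines. No three of these
lines meet, since a nonzero quadratic polynomial has at most two roots. Hence
the singularities of $\Sigma$ are $\binom d2$ points of type $A_{d-1}$. Covers
of this kind were used by Roulleau and Rousseau~\cite{RR14} to obtain surfaces
with big cotangent bundle.

\noindent
Let $X\to\Sigma$ be the minimal resolution. The pencil spanned by $\Sigma$ and
a general surface of degree $d$ is a smoothing of $\Sigma$. By Brieskorn's
theorem~\cite{Bri66}, after a finite base change such a smoothing of $A_k$
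singularities admits a simultaneous resolution, whose central fiber is the
minimal resolution. Thus $X$ is deformation equivalent to a smooth surface of
degree $d$ in $\PP^3$. Theorem~\ref{Def-thm} is now a consequence of

\begin{prop}
Let $\pi:X\to\PP^2$ be the projection. Then
\[ w=\frac{c^{\,d-9}\;\pi^*\theta\cdot\pi^*\rho}{z^{\,d-2}} \]
is a nonzero closed holomorphic symmetric differential of degree $3$ on $X$.
\end{prop}

\begin{proof}
The forms $\theta$ and $\rho$ take values in $\cO(3)$ and $\cO(4)$. As
$(d-9)+3+4=d-2$, the differential $w$ has no twist. The function $\zeta=z/c$
satisfies $\zeta^d=A(s_1)A(s_2)$. By Lemma~\ref{Res-lem}(i)
and~\eqref{theta-eq},
\begin{equation}\label{wcyc-eq}
 w=\pm\,\frac{\delta\,d\delta\cdot ds_1\,ds_2}{\zeta^{\,d-2}}
\end{equation}
where $c\,D\neq 0$. If in addition $z\neq 0$, this is locally a nonzero
constant multiple of
\[ \delta\,d\delta\cdot\frac{ds_1}{A(s_1)^{1-2/d}}\cdot
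   \frac{ds_2}{A(s_2)^{1-2/d}} . \]
So $w$ is nonzero and closed.

\noindent
Poles of $w$ can only lie over $z=0$. At a smooth point of $\Sigma$ with $z=0$
exactly one $p(a_i)$ vanishes, and it is divisible by $z^d$. By
Lemma~\ref{Res-lem}(ii), $\pi^*\rho$ is divisible by $z^{d-1}$, so $w$ is
holomorphic there.

\noindent
Finally consider the singular point over $p(a_i)=p(a_j)=0$. There
$p=c(t-a_i)(t-a_j)$, so $c\,D\neq 0$. The functions $x=s_1-a_i$ and
$y=s_2-a_j$ are local coordinates on $\PP^2$, and $\zeta^d$ is a unit times
$xy$. By~\eqref{wcyc-eq}, up to a unit,
\[ w=\delta\,d\delta\cdot\Bigl(\zeta\,\frac{dx}{x}\Bigr)\cdot
     \Bigl(\zeta\,\frac{dy}{y}\Bigr). \]
On the resolution, $dx/x$ and $dy/y$ have at most simple poles, and only along
components of $xy=0$. The function $\zeta$ vanishes on each of these
components. Hence all three factors are holomorphic near the exceptional
curves.
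\end{proof}

\begin{thebibliography}{BdO16}

\bibitem[BdO06]{BdO06}
F.~Bogomolov and B.~de Oliveira,
\emph{Hyperbolicity of nodal hypersurfaces},
J. Reine Angew. Math. \textbf{596} (2006).

\bibitem[BdO11]{BdO11}
F.~Bogomolov and B.~de Oliveira,
\emph{Symmetric differentials of rank 1 and holomorphic maps},
Pure Appl. Math. Q. \textbf{7} (2011).

\bibitem[BdO13]{BdO13}
F.~Bogomolov and B.~de Oliveira,
\emph{Closed symmetric 2-differentials of the 1st kind},
Pure Appl. Math. Q. \textbf{9} (2013).

\bibitem[BdO16]{BdO16}
F.~Bogomolov and B.~de Oliveira,
\emph{Local structure of closed symmetric 2-differentials},
in: Foliation Theory in Algebraic Geometry, Simons Symposia, Springer, 2016.

\bibitem[BKT13]{BKT13}
Y.~Brunebarbe, B.~Klingler and B.~Totaro,
\emph{Symmetric differentials and the fundamental group},
Duke Math. J. \textbf{162} (2013).

\bibitem[Bri66]{Bri66}
E.~Brieskorn,
\emph{\"Uber die Aufl\"osung gewisser Singularit\"aten von holomorphen
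Abbildungen},
Math. Ann. \textbf{166} (1966).

\bibitem[Bro16]{Bro16}
D.~Brotbek,
\emph{Symmetric differential forms on complete intersection varieties and
applications},
Math. Ann. \textbf{366} (2016).

\bibitem[Cam05]{Cam05}
F.~Campana,
\emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques,
hyperboliques et arithm\'etiques},
Manuscripta Math. \textbf{117} (2005).

\bibitem[Cas06]{Cas06}
G.~Casale,
\emph{Feuilletages singuliers de codimension un, groupo\"{\i}de de Galois et
int\'egrales premi\`eres},
Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[PP15]{PP15}
J.~V. Pereira and L.~Pirio,
\emph{An Invitation to Web Geometry},
IMPA Monographs 2, Springer, 2015.

\bibitem[RR14]{RR14}
X.~Roulleau and E.~Rousseau,
\emph{Canonical surfaces with big cotangent bundle},
Duke Math. J. \textbf{163} (2014).

\bibitem[RS09]{RS09}
G.~V. Ravindra and V.~Srinivas,
\emph{The Noether--Lefschetz theorem for the divisor class group},
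J. Algebra \textbf{322} (2009).

\bibitem[Sak79]{Sak79}
F.~Sakai,
\emph{Symmetric powers of the cotangent bundle and classification of algebraic
varieties},
in: Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732,
Springer, 1979.

\bibitem[Sin92]{Sin92}
M.~F. Singer,
\emph{Liouvillian first integrals of differential equations},
Trans. Amer. Math. Soc. \textbf{333} (1992).

\bibitem[Voj00]{Voj00}
P.~Vojta,
\emph{Diagonal quadratic forms and Hilbert's tenth problem},
in: Hilbert's Tenth Problem: Relations with Arithmetic and Algebraic Geometry,
Contemp. Math. 270, Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
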